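# BGG Resolutions and the Cohomology of Categorified iQuantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou constructed a BGG resolution of the one-dimensional module of the nilBrauer algebra, which categorifies the split iquantum group of rank one. We construct such resolutions for all 2-iquantum groups of symmetric type, and for all cyclotomic modules over Kac–Moody 2-categories. The resolution of the one-dimensional module categorifies the quasi-K-matrix. In the quasi-split ADE types other than twisted $A_{2n}$, we determine its terms root by root and use it to compute the cohomology ring of the 2-category. In characteristic zero, the Ext algebra of the one-dimensional module is an exterior algebra on infinitely many generators of degrees $2m+1$, where $m$ runs over the exponents. The reason is that the BGG differential becomes the bracket with a principal nilpotent element in a twisted current superalgebra.

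## 1. Introduction

### 1.1. Introduction and previous work

Brundan–Wang–Webster categorified the split iquantum group of rank one by the nilBrauer algebra [BWW1]. They then treated all quasi-split iquantum groups of symmetric type using *2-iquantum groups* [BWW2], a family that includes the Kac–Moody 2-categories of Khovanov–Lauda and Rouquier. The path algebras of these 2-categories have graded triangular bases [Bru], so they have standard and proper standard modules.

Zhou [Zho] proved that half of the nilBrauer algebra is Koszul. He deduced that the one-dimensional module $L_0$ has a BGG resolution, and he determined its terms. The passage from Ext groups to resolutions there follows Dhillon [Dhi] and Ayala–Mazel-Gee–Rozenblyum [AMR]. Zhou proposed extending this theory to other diagrammatic algebras, starting with categorified quantum $\mathfrak{sl}_2$. We do so in every rank. We then use the resolution to compute cohomology, as one does in Lie theory.

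Some related results should be mentioned.

- Koszul complexes for the classical Brauer categories are studied in [Pow].
- Resolutions of cyclotomic KLR algebras over KLR algebras appear in [KK, NV].
- The quasi-K-matrix comes from [BW, BK]. Its factorization into rank one terms is due to Dobson–Kolb and Wang–Zhang [DK, WZ], and Theorem B is a categorical form of it.
- Current algebras arise from traces of categorified quantum groups in [BHLW, SVV].
- A Koszul dual analogue of Theorem C for type A Soergel bimodules is Hogancamp's computation of the endomorphisms of the categorified symmetrizer [Hog].

### 1.2. Main Results

Fix a symmetric generalized Cartan matrix $(a_{ij})_{i,j\in I}$ and a diagram involution $\tau$, possibly trivial. Let $A$ be the path algebra of the 1-morphisms leaving a weight $\lambda$ in the 2-iquantum group. Its Cartan algebra is a KLR algebra $R$ tensored with a ring of bubbles. We write $\jmath_!$ for standardization. For $\lambda=0$ there is a one-dimensional module $L_0$.

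**Theorem A.**

(a) *Every finite-dimensional $A$-module has a BGG resolution. For $L_0$ it reads*
$$\cdots\to\jmath_!K_2\to\jmath_!K_1\to\jmath_!K_0\to L_0\to0,$$
*where the character of the $R$-module $K_n$ counts dotted perfect matchings of $2n$ letters. Up to normalization, $\sum_n(-1)^n[K_n]$ is the quasi-K-matrix.*

(b) *For a Kac–Moody 2-category of any symmetrizable type, every module that vanishes on all 1-morphisms of the form $\cdots E_i1_\lambda$ has a BGG resolution. This includes the simple $A$-module attached to any simple module of the cyclotomic KLR algebra $R^\lambda$.*

The other two theorems assume:

$(*)$ The ground field has characteristic zero, the Cartan matrix is that of a semisimple Lie algebra $\mathfrak g$, no $a_{i,\tau i}$ equals $-1$, and $\lambda=0$.

This covers the split and diagonal ADE types, and the nontrivial involutions of $A_{2r-1}$, $D_r$ and $E_6$.

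Let $\pi$ be a Kostant partition in which the root $\beta$ occurs $m_\beta$ times. Call $\pi$ *symmetric* if $m_\beta=m_{\tau\beta}$ for all $\beta$, and $m_\beta$ is even whenever $\tau\beta=\beta$. Let $S_\pi$ be the standard $R$-module for $\pi$, with endomorphism ring $Z_\pi$. Let $\overline\Delta_\pi$ be the standardization of the proper standard $R$-module for $\pi$.

**Theorem B.** *Assume $(*)$. Then $K_n$ has a filtration with one layer $q^nS_\pi\otimes_{Z_\pi}Z_\pi/J_\pi$ for each symmetric $\pi$ of height $2n$. The ideal $J_\pi$ has explicit generators built from power sums. In particular*
$$[L_0]=\sum_{\pi\ \mathrm{symmetric}}\frac{(-q)^{\operatorname{ht}(\pi)/2}}{\prod_{\beta=\tau\beta}(q^4;q^4)_{m_\beta/2}\ \prod_{\{\beta\ne\tau\beta\}}(q^2;q^2)_{m_\beta}}\,[\overline\Delta_\pi].$$

In split rank one this is the formula of [BWW1] that Zhou categorified.

For the main result, take a principal $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak g$ fixed by $\tau$, with $e$ of height one. By Kostant [Kos], the centralizer $\mathfrak g^e$ has a basis whose heights are the exponents $m_1,\dots,m_r$. Choose it to consist of eigenvectors for $\tau$, with eigenvalues $\eta_1,\dots,\eta_r\in\{\pm1\}$.

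**Theorem C.** *Assume $(*)$. There is an isomorphism of algebras*
$$\operatorname{Ext}_A^\bullet(L_0,L_0)\cong\bigwedge\big(\xi_{s,a}\ :\ 1\le s\le r,\ a\ge0,\ (-1)^a=\eta_s\big),$$
*where $\xi_{s,a}$ has cohomological degree $2m_s+1$ and internal degree $-2(m_s+a+1)$.*

So in split type the cohomology is a tensor product of countably many copies of the Lie algebra cohomology $H^\bullet(\mathfrak g)$. For the nilBrauer algebra, the generators lie in $\operatorname{Ext}^3$ and have internal degrees $-4,-8,-12,\dots$.

### 1.3. Key Ideas and Outline

The first idea is to replace the Koszul half-algebra by a linear projective resolution of each standard module. We build this resolution one strand at a time, using only the basis theorem. Section 2 recalls the setting, Section 3 constructs the resolution, and Section 4 deduces Theorem A.

The second idea is that a root module of the KLR algebra behaves like a single strand. By convexity, it is either joined completely to another root module or not joined at all. This gives Theorem B in Section 5.

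The third idea is that the BGG spectral sequence for $\operatorname{Tor}^A(L_0,L_0)$ is multiplicative. Theorem B bounds its first page from above. Its differential supplies lowering operators, which bound the first page from below by the enveloping algebra of a current superalgebra. The two bounds agree, and Theorem C follows in Section 6.

### 1.4. Future Work

We expect Theorem C to hold for twisted $A_{2n}$ as well, but our upper bound does not apply there. We also do not compute the cohomology in infinite type, or the standard Ext groups of arbitrary simple modules.

### 1.5. Conventions

The field $\Bbbk$ is algebraically closed, and its characteristic is not $2$ if some $a_{i,\tau i}\neq0$. Everything is graded, and $q$ shifts degrees up, so our $q$ is the $q^{-1}$ of [Zho]. We write $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $(a;s)_n=\prod_{j=0}^{n-1}(1-as^j)$. Signs in commutators, derivations and symmetric algebras are governed by homological degree.

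## 2. The Setting

### 2.1. 2-iquantum groups

Let $Q$ be the root lattice, with $(\alpha_i,\alpha_j)=a_{ij}$. A word $u=u_1\cdots u_n$ in $I$ has length $|u|=n$ and weight $\sum_p\alpha_{u_p}$. A weight is *balanced* if it lies in $(1+\tau)Q$, and a word is balanced if its weight is.

We use the 2-iquantum group of [BWW2] with geometric parameters. Its objects are weights modulo the image of $1+\tau$. Its generating 1-morphisms are $B_i:\lambda\to\lambda-\alpha_i$, so each word $u$ gives a 1-morphism $B_u1_\lambda$. The 2-morphisms are generated by dots of degree $2$, crossings $ij\to ji$ of degree $-a_{ij}$, cups and caps joining $i$ to $\tau i$, and bubbles. We write $\otimes$ for horizontal juxtaposition and put $\Gamma=\operatorname{End}(1_\lambda)$.

We need four facts from [BWW2]. They come from the defining relations and the non-degeneracy theorem.

**(U1)** The space $\operatorname{Hom}(B_v1_\lambda,B_u1_\lambda)$ is free over $\Gamma$, which acts on the right. For a basis, take any one reduced diagram for each matching of the boundary letters, and put any number of dots at one chosen place on each strand. Here *reduced* means that there are no closed strands, no self-crossings and no double crossings.

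**(U2)** Cups and caps satisfy the zigzag relations. A crossing slides around a cup or cap up to a nonzero scalar, and a dot does so with the sign $-1$.

**(U3)** Modulo morphisms factoring through shorter words, dots and crossings satisfy the relations of a KLR algebra $R=\bigoplus_\alpha R_\alpha$. For $i\ne j$, its polynomial $Q_{ij}(x,y)$ is a nonzero multiple of $(x-y)^{-a_{ij}}$.

**(U4)** Divide the $i$-th bubble generating series by its leading term, and write the result as $\exp(-\sum_{k\ge1}b_{i,k}z^{-k})$. Then $\Gamma$ is the symmetric algebra on the span $V$ of the $b_{i,k}$. The only linear relations are $b_{\tau i,k}=(-1)^{k-1}b_{i,k}$. If $x$ is the dot on a strand labelled $j$, then
$$b_{i,k}\otimes1_j-1_j\otimes b_{i,k}=\big(a_{ij}+(-1)^{k-1}a_{\tau i,j}\big)\frac{x^k}{k}.$$
Under $(*)$, cups and caps with ends $\tau i,i$ in the weight $0$ have degree $1-a_{i,\tau i}/2$. A circle formed from them, with dots on the right and total degree $2k>0$, equals $\zeta_ib_{i,k}$ modulo $\Gamma_+^2$. The scalar $\zeta_i$ is nonzero and independent of $k$.

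Fact (U4) is used only in Section 6, where the characteristic is zero. All four facts are symmetric under reflection in a horizontal line, so every result below holds for both left and right modules.

For a Kac–Moody 2-category, $I$ consists of two copies of a Dynkin diagram exchanged by $\tau$. We then call the letters $E_i$ and $F_i$. In this case the basis theorem holds in all symmetrizable types [Web2]. Sections 3, 4.1 and 4.2 apply in that generality, after adjusting the degrees of the dots.

### 2.2. The stratification

Let $A=\bigoplus_{u,v}1_uA1_v$, where $1_uA1_v=\operatorname{Hom}(B_v1_\lambda,B_u1_\lambda)$. Put $e_n=\sum_{|u|=n}1_u$, and let $A_{\le n}$ be the ideal generated by $e_0,\dots,e_n$. Define
$$\Delta_n=(A/A_{<n})e_n,\qquad D_n=e_n(A/A_{<n}),\qquad \bar A_n=e_n(A/A_{<n})e_n.$$
The basis in (U1) can be chosen triangular [Bru, BWW2]. Thus $\bar A=\bigoplus_n\bar A_n\cong R\otimes\Gamma$, both $\Delta_n$ and $D_n$ are projective over $\bar A_n$, and
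$$\Delta_n\otimes_{\bar A_n}D_n\cong A_{\le n}/A_{<n}.\tag{1}$$
The exact functor $\jmath_!=\bigoplus_n\Delta_n\otimes_{\bar A_n}-$ sends simple modules to proper standard modules. We regard $R$-modules as $\bar A$-modules on which $\Gamma_+$ acts by zero.

The *nilhomology* of a left $A$-module $M$ is the $\bar A$-module
$$H_p(M)=\bigoplus_n\operatorname{Tor}_p^A(D_n,M).$$
Its graded dual is the sum of the standard Ext groups $\operatorname{Ext}^p(D_n,M^*)$ studied in [Zho].

For $\lambda=0$, the defining relations admit a 2-representation in which all $B_i$ and all bubbles of positive degree act by zero. This gives the one-dimensional module $L_0=1_\varnothing L_0$, on either side.

## 3. Standard Ext Groups, Part 1: Koszulness

### 3.1. Partially standard modules

Let $u^1,\dots,u^r$ be words, which we call blocks. Consider the morphisms $1\otimes g\otimes1$, where $g:w\to u^s$ acts in one block and $|w|<|u^s|$. Let $D(u^1|\cdots|u^r)$ be the quotient of $1_{u^1\cdots u^r}A$ by the right submodule they generate.

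Write $w^\circ$ for the word $w$ cut into blocks of one letter. Then $D(w^\circ)=1_wA$ is projective, while $D(u)=1_uD_{|u|}$ is standard.

**Lemma 3.1.** *The basis diagrams in which no cup has both ends in one block form a $\Gamma$-basis of $D(u^1|\cdots|u^r)$.*

*Proof.* Call a reduced diagram a *cup diagram* if it has no caps and its propagating strands are undotted and do not cross each other. By (U1), the module $1_{u^1\cdots u^r}A$ has a $\Gamma$-basis of elements $(x^1\otimes\cdots\otimes x^r)z$. Here the $x^s$ are cup diagrams, and $z$ has no cup inside a block.

Fix $s$ and $n$. We claim that the morphisms $1\otimes g\otimes1$ with $g:w\to u^s$ and $|w|\le n$ generate the span of those basis elements for which the source of $x^s$ has length at most $n$. The lemma follows on taking $n=|u^s|-1$ for each $s$.

One inclusion is clear. For the other, induct on $n$ and consider an element $(1\otimes g\otimes1)g'$. After expanding $g$ in the basis and using the induction hypothesis, we may assume that $g$ is a cup diagram with source $w$ of length $n$. Now expand $g'$ in the basis for the blocks $u^1,\dots,w,\dots,u^r$. A term whose $s$-th cup diagram is the identity gives a basis element of the required kind. Every other term factors through a shorter word in the $s$-th block, so the induction hypothesis applies to it. ∎

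Suppose that $u_p=\tau i$, and let $u_{\hat p}$ be $u$ with that letter deleted. Define $c_{p,a}:u_{\hat p}\to iu$ as follows. Create a cup with $a$ dots on the far left, then move its right end past $u_1,\dots,u_{p-1}$.

The next lemma extends the short exact sequence for standard nilBrauer modules in [BWW1].

**Lemma 3.2.** *For all words $w,u,v$ and $i\in I$ there is an exact sequence*
$$0\to\bigoplus_{p:\,u_p=\tau i}\ \bigoplus_{a\ge0}q^{\deg c_{p,a}}D(w^\circ|u_{\hat p}|v)\to D(w^\circ|i|u|v)\to D(w^\circ|iu|v)\to0.$$

*Proof.* The first map is composition with $1_w\otimes c_{p,a}\otimes1_v$. To see that it is well defined, let $g:u'\to u_{\hat p}$ with $|u'|<|u_{\hat p}|$. By the interchange law, $c_{p,a}g$ factors through $1_i\otimes g'$ for a morphism $g':(\tau i)u'\to u$. The source of $g'$ is shorter than $u$, so this composite vanishes in the middle term. Relations in the block $v$ are also preserved, by the interchange law.

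Now apply Lemma 3.1. The basis diagrams of the middle term with no cup from $i$ to $u$ map to a basis of the last term. The others may be chosen to be the $c_{p,a}z$, with $z$ a basis diagram of $D(w^\circ|u_{\hat p}|v)$. These map to zero, and they are the images of a basis of the first term. ∎

### 3.2. The linear resolution

Let $\mathcal M_n(u)$ be the set of collections $\mu$ of $n$ disjoint pairs of positions $p<p'$ with $u_{p'}=\tau u_p$. Let $u_\mu$ be the word of unpaired letters. Deleting the pairs in the order of their left ends defines a composite $u_\mu\to u$ of morphisms $1\otimes c_{p,0}$. Let $\deg\mu$ be its degree.

**Theorem 3.3.** *The module $D(w^\circ|u)$ has a projective resolution whose $n$-th term is*
$$\bigoplus_{\mu\in\mathcal M_n(u)}q^{\deg\mu}\,\Bbbk[x_1,\dots,x_n]\otimes1_{wu_\mu}A,\qquad \deg x_s=2.$$

*Proof.* Induct on $|u|$, for all $w$ at once. If $u$ is empty, the module is $1_wA$. For the word $iu$, apply Lemma 3.2 with $v$ empty. Lift the first map to the resolutions already constructed, and take the mapping cone. The middle term contributes the $\mu$ in which $i$ is unpaired. The first term contributes those in which $i$ is paired, one homological degree higher. ∎

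So the $n$-th term of the resolution of $D(u)$ involves only words of length $|u|-2n$. This is the form of Koszulness that we use.

## 4. Standard Ext Groups, Part 2: Kostantness and BGG

### 4.1. From Kostantness to BGG

Call $M$ *Kostant* if, for some integer $m$, we have $1_uH_p(M)=0$ unless $|u|=m+2p$. The following is the reconstruction argument of [Dhi, Zho] in our setting.

**Proposition 4.1.** *A Kostant module $M$ has a resolution*
$$\cdots\to\jmath_!H_2(M)\to\jmath_!H_1(M)\to\jmath_!H_0(M)\to M\to0.$$

*Proof.* Filter a projective resolution $P$ of $M$ by the subcomplexes $A_{\le n}P$. This filtration is exhaustive and bounded below. By (1), its $n$-th layer has homology $\jmath_!e_nH_\bullet(M)$. Hence the first page of the spectral sequence lies on the line $n=m+2p$. Only the differential that lowers $n$ by two can be nonzero, so its homology is that of $P$. ∎

A *BGG resolution* means a resolution of this form, or a direct sum of such resolutions.

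### 4.2. Kostantness

Call a module $M$ over a Kac–Moody 2-category *cyclotomic* if $1_uM=0$ whenever the rightmost letter of $u$ is an $E_i$. This class is closed under subquotients. It contains $\bigoplus_u\operatorname{Hom}(Y,B_uX)$ for any objects $X,Y$ of a 2-representation such that $X$ has weight $\lambda$ and all $E_iX=0$. By [KK, Web1], it therefore contains every simple $A$-module whose lowest weight space is a simple $R^\lambda$-module.

**Theorem 4.2.** *Every finite-dimensional module is Kostant. Every cyclotomic module is a direct sum of Kostant modules.*

*Proof.* The zigzag relations make $B_i$ a summand of $B_iB_{\tau i}B_i$, up to shift. So a module that is nonzero on some nonempty word is nonzero on infinitely many words. A finite-dimensional $M$ therefore lives on the empty word. When we tensor the resolution of $D(u)$ in Theorem 3.3 with $M$, only the term $n=|u|/2$ survives.

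Now let $M$ be cyclotomic. After passing to a summand, we may assume that it lives on words in which the $F$'s outnumber the $E$'s by a fixed integer $m$. Let $u$ be such a word, with $p$ letters $E$. Crossings between an $E$ and an $F$ are invertible in $\bar A$. So, without changing $D(u)$, we may put all the $E$'s on the right.

The set $\mathcal M_n(u)$ is empty for $n>p$. For $n<p$, each $u_\mu$ ends in an $E$. Thus only the term $n=p$ survives tensoring with $M$, and $|u|=m+2p$. ∎

In both cases, the surviving term also gives the character of the nilhomology.

### 4.3. The quasi-K-matrix

Put $K_n=H_n(L_0)$ and $K=\bigoplus_nK_n$. The algebra $\Gamma$ is central, so $\Gamma_+$ acts on $K$ by zero. For $|u|=2n$ we have
$$\dim_q1_uK=\frac1{(1-q^2)^n}\sum_{\mu\in\mathcal M_n(u)}q^{\deg\mu}.\tag{2}$$

Let $\mathbf f$ be Lusztig's algebra, with generators $\theta_i$ and bilinear form $(\theta_u,\theta_v)=\dim_q1_uR1_v$. As in [BKM], the class of an $R$-module $N$ in $\mathbf f$ is determined by $(\theta_u,[N])=\dim_q1_uN$. Put $\Upsilon=\sum_n(-1)^n[K_n]$. Let $d_i$ be the degree of the cup with left end $i$ in the weight $0$.

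Sorting the matchings of $iu$ by the partner of the first letter gives
$$(\theta_i\theta_u,\Upsilon)=\frac{-q^{d_i}}{1-q^2}\sum_{p:\,u_p=\tau i}q^{-(\alpha_{\tau i},\,\alpha_{u_1}+\cdots+\alpha_{u_{p-1}})}(\theta_{u_{\hat p}},\Upsilon)=-q^{d_i}(\theta_u,\theta_{\tau i}\Upsilon).$$
So $\Upsilon$ has constant term $1$, and its $i$-th skew derivative is a nonzero multiple of $\theta_{\tau i}\Upsilon$. Up to normalization, this is the recursion that defines the quasi-K-matrix [BK, §6]. This completes the proof of Theorem A.

## 5. Standard Ext Groups, Part 3: Factorization along Roots

From now on we assume $(*)$.

### 5.1. Root modules

Every $a_{i,\tau i}$ is even, so $(\gamma,\tau\gamma)$ is even for all $\gamma\in Q$. Hence a positive root $\beta\neq\tau\beta$ is orthogonal to $\tau\beta$. Moreover, the square length of a balanced weight is divisible by $4$, so *no root is balanced*.

The $\tau$-fixed subgroup of the Weyl group has Coxeter generators $s_i$ for $i=\tau i$ and $s_is_{\tau i}$ for $i\ne\tau i$. A reduced expression for the longest element in these generators is also reduced in the $s_i$. It gives a convex order $\prec$ on the positive roots in which each $\tau$-orbit is an interval.

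For each positive root $\beta$ there is a $\tau$-invariant linear form $\varphi_\beta$ with the following signs. It is negative on the roots before $\{\beta,\tau\beta\}$, zero on this orbit, and positive on the roots after it. Indeed, the orbit is $w\{\alpha_i,\alpha_{\tau i}\}$ for a $\tau$-fixed initial segment $w$ of the expression. Take $\varphi_\beta(\gamma)$ to be the sum of the coefficients of the $\alpha_j$ in $w^{-1}\gamma$, over $j\ne i,\tau i$.

We recall the following from [Kat, BKM, KL]. We exchange left and right $R$-modules using the anti-involution that fixes the generators, and we write $\circ$ for the induction product.

**(R1)** Each positive root has a cuspidal simple module $L_\beta$. The root module $S_\beta$ is the largest quotient of its projective cover whose composition factors are all shifts of $L_\beta$. The class of $S_\beta$ is Lusztig's root vector $r_\beta$. It has no higher self-extensions, and it is free over its endomorphism ring, which is polynomial on one generator of degree $2$. If $\operatorname{Res}_{\gamma,\gamma'}S_\beta\ne0$ with $\gamma,\gamma'\ne0$, then $\gamma$ is a sum of roots $\prec\beta$ and $\gamma'$ is a sum of roots $\succ\beta$.

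**(R2)** If $\beta$ is not simple, then for some positive roots with $\beta'+\beta''=\beta$ there is an exact sequence
$$0\to qS_{\beta'}\circ S_{\beta''}\to S_{\beta''}\circ S_{\beta'}\to S_\beta\to0.$$

**(R3)** Let $\pi=(\beta_1\succeq\cdots\succeq\beta_l)$ be a Kostant partition, and let $t_a$ generate $\operatorname{End}(S_{\beta_a})$. Let $Z_\pi\subset\Bbbk[t_1,\dots,t_l]$ be the invariants under permutations of equal parts. Then
$$S_{\beta_1}\circ\cdots\circ S_{\beta_l}\cong\Big(\prod_\beta[m_\beta]!\Big)S_\pi$$
as $(R,Z_\pi)$-bimodules. The module $S_\pi$ is free over $Z_\pi=\operatorname{End}(S_\pi)$. The algebra $R_\alpha$ has a finite filtration by ideals, with one layer $S_\pi\otimes_{Z_\pi}S_\pi$ for each Kostant partition $\pi$ of $\alpha$.

Let $h=\operatorname{ht}\beta$, and let $\rho$ be the anti-automorphism of $\mathbf f$ fixing the $\theta_i$. Then
$$\operatorname{pd}S_\beta\le h-1,\qquad\rho(r_\beta)=(-q)^{h-1}\bar r_\beta,\qquad(\bar r_\beta,r_\beta)=\frac1{1-q^2},\qquad\tau(r_\beta)=r_{\tau\beta}.\tag{3}$$
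The first two statements follow from (R2) by induction. The third computes the Euler characteristic of $\operatorname{Ext}^\bullet(S_\beta,S_\beta)$. The fourth holds because $\tau$ changes our reduced expression only by commutation moves.

By (U3), $R$ has a derivation $\partial$ that sends dots to $1$ and kills crossings and idempotents. The average $t$ of the dots in $R_\beta$ is central, and $\partial t=1$. Since $\partial$ is locally nilpotent, $R_\beta=(\ker\partial)\otimes\Bbbk[t]$. So $L_\beta\otimes\Bbbk[t]$ is a quotient of $S_\beta$, and $t$ acts nontrivially on $S_\beta$. We take these averages as the generators in (R3).

### 5.2. Joining two blocks

Let $D(\alpha|\alpha')$ be the sum of the $D(u|v)$ over all words $u,v$ of weights $\alpha,\alpha'$. By (U3) it is a left $R_\alpha\otimes R_{\alpha'}$-module.

For any weight in the rightmost region, let $N_\gamma\subset D(\gamma|\tau\gamma)1_\varnothing$ be the $R_\gamma\otimes R_{\tau\gamma}$-submodule generated by the nested cups. By (U2), dots and crossings pass from one side of these cups to the other up to nonzero scalars. Lemma 3.1 then shows that $N_\gamma$ is free of rank one over each of $R_\gamma$ and $R_{\tau\gamma}$.

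**Lemma 5.1.** *Suppose that $\alpha+\alpha'$ is balanced and $\alpha$ is not. There is a finite exact sequence of $R_\alpha\otimes R_{\alpha'}$-modules*
$$0\to\operatorname{Res}_{\alpha,\alpha'}K\to C^1\to C^2\to\cdots,\qquad C^r=\bigoplus_{\operatorname{ht}\gamma=r}\operatorname{Ind}\big(N_\gamma\boxtimes\operatorname{Res}_{\alpha-\gamma,\alpha'-\tau\gamma}K\big).$$
*The induction is from $(R_{\alpha-\gamma}\otimes R_\gamma)\otimes(R_{\tau\gamma}\otimes R_{\alpha'-\tau\gamma})$.*

*Proof.* We first show that $\operatorname{Tor}^A_\bullet(D(w^\circ|u|v),L_0)=0$ if $w$ is nonempty or $u$ is not balanced. If $u$ is empty, then $w$ is nonempty and Theorem 3.3 applies. Otherwise use Lemma 3.2 and induction on $|u|$. Both of the first two terms of that sequence again satisfy the hypothesis. In particular,
$$\operatorname{Tor}^A_\bullet(D(\alpha|\alpha'),L_0)=0.$$

Let $2n=\operatorname{ht}(\alpha+\alpha')$ and $G^r=D(\alpha|\alpha')A_{\le2n-2r}$. Apply the claim in the proof of Lemma 3.1, once with one block and once with two. It shows that the diagrams with exactly $r$ cups, all joining the two blocks, give a $\Gamma$-basis of $G^r/G^{r+1}$. Define
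$$\bigoplus_{\operatorname{ht}\gamma=r}\operatorname{Ind}\big(N_\gamma\boxtimes\operatorname{Res}_{\alpha-\gamma,\alpha'-\tau\gamma}D_{2n-2r}\big)\to G^r/G^{r+1},$$
$$(g\otimes g')\otimes\nu\otimes z\mapsto(g\otimes g')(1\otimes\nu\otimes1)z.$$
This is a well-defined bimodule map by the interchange law. Let $g,g'$ run over shuffles, and let $\nu,z$ run over basis diagrams. The images are reduced, and each dotted matching with $r$ cups between the blocks occurs once. So the map is an isomorphism.

By Theorem 4.2, $\operatorname{Tor}^A_p(G^r/G^{r+1},L_0)$ vanishes unless $p=n-r$. In that degree it is $C^r$, where $C^0=\operatorname{Res}_{\alpha,\alpha'}K$. The spectral sequence of the filtration thus lies on one line and converges to zero. ∎

**Lemma 5.2.** *Let $\beta$ have height $h$, and let $Y=S_{\beta_2}\circ\cdots\circ S_{\beta_l}$ have weight $\alpha'$. Suppose that all $\varphi_\beta(\beta_j)\le0$ and that $\beta+\alpha'$ is balanced. Then for all $p\in\mathbb Z$,*
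$$\operatorname{Tor}^R_p(S_\beta\circ Y,K)\cong\operatorname{Tor}^{R_\beta\otimes R_{\tau\beta}\otimes R_{\alpha'-\tau\beta}}_{p+h-1}\big(S_\beta\boxtimes\operatorname{Res}_{\tau\beta,\alpha'-\tau\beta}Y,\ N_\beta\boxtimes K\big).$$
*The restriction of $Y$ appearing here has a filtration with layers*
$$q^{-(\tau\beta,\,\beta_2+\cdots+\beta_{j-1})}S_{\tau\beta}\boxtimes Y_{\hat\jmath},$$
*one for each $j\geq 2$ with $\beta_j=\tau\beta$, where $Y_{\hat\jmath}$ omits the factor $S_{\beta_j}$. Both statements are compatible with the $t_a$.*

*Proof.* Write $\varphi=\varphi_\beta$. The Tor groups of $S_\beta\boxtimes Y$ with the $\gamma$-summand in Lemma 5.1 vanish unless both $\operatorname{Res}_{\beta-\gamma,\gamma}S_\beta$ and $\operatorname{Res}_{\tau\gamma,\alpha'-\tau\gamma}Y$ are nonzero.

By the Mackey theorem, the second condition gives $\tau\gamma=\sum_j\gamma_j$ with $\operatorname{Res}_{\gamma_j,\beta_j-\gamma_j}S_{\beta_j}\ne0$. Each $\gamma_j$ is a sum of roots $\preceq\beta_j$. Therefore $\varphi(\gamma)=\varphi(\tau\gamma)\le0$.

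If $0<\operatorname{ht}\gamma<h$, the first condition makes $\gamma$ a sum of roots $\succ\beta$. None of them is $\tau\beta$, by height. So $\varphi(\gamma)>0$, a contradiction. Only $\gamma=0$ and $\gamma=\beta$ contribute, and dimension shifting gives the isomorphism.

For $\gamma=\beta$, all $\varphi(\gamma_j)$ vanish. So each $\gamma_j$ is a sum of roots in $\{\beta,\tau\beta\}$ that are $\preceq\beta_j$. By height, exactly one $\gamma_j$ is nonzero, and it equals $\tau\beta$. Then $\varphi(\beta_j)=0$, and comparing heights gives $\beta_j=\tau\beta$. The Mackey filtration therefore has the stated layers. ∎

**Lemma 5.3.** *Take $N_\beta$ with weight $0$ on the right. Then $\operatorname{Tor}_\bullet^{R_\beta\otimes R_{\tau\beta}}(S_\beta\boxtimes S_{\tau\beta},N_\beta)$ is concentrated in degree $h-1$, where it is*
$$X_\beta\cong q^{h-(\beta,\tau\beta)/2}\,\Bbbk[t_1,t_2]/(t_1+t_2).$$

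*Proof.* Lemma 5.2, with $Y=S_{\tau\beta}$ and $p<0$, gives the vanishing below degree $h-1$.

Put $N=S_{\tau\beta}\otimes_{R_{\tau\beta}}N_\beta$. Since $N_\beta$ is free over $R_{\tau\beta}$, the groups in question are $\operatorname{Tor}^{R_\beta}_\bullet(S_\beta,N)$. They vanish above degree $h-1$ by (3). The top group embeds in a finite sum of shifts of $N$, so it is torsion-free over $\Bbbk[t_2]$. It is killed by $t_1+t_2$, by (U2). It remains to compute its graded dimension.

The relations in (U2) are homogeneous. So moving a cup with left end $i$ to the left of a strand $j$ changes its degree by $a_{\tau i,j}-a_{ij}$. Nested cups with left ends $i_1,\dots,i_h$ therefore have degree
$$d=\sum_k\Big(1-\frac{a_{i_k,\tau i_k}}2\Big)+\sum_{k<l}(a_{i_ki_l}-a_{i_k,\tau i_l})=1-\frac{(\beta,\tau\beta)}2.$$
Hence $\dim_q(1_u\otimes1_v)N_\beta=q^d(\theta_u,\rho\tau(\theta_v))$. Taking Euler characteristics and using (3), we get
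$$(-1)^{h-1}\dim_qX_\beta=q^d(r_\beta,\rho(r_\beta))=\frac{q^d(-q)^{h-1}}{1-q^2}.\qquad∎$$

### 5.3. The factorization

Let $p_k(\beta)\in Z_\pi$ be the $k$-th power sum in the $t_a$ with $\beta_a=\beta$. For symmetric $\pi$, put
$$J_\pi=\big(p_k(\beta)-(-1)^kp_k(\tau\beta)\ :\ \beta>0,\ 1\le k\le m_\beta\big).$$

**Theorem 5.4.** *We have $\operatorname{Tor}^R_{>0}(S_\pi,K)=0$ for every $\pi$, and*
$$K_\pi:=S_\pi\otimes_RK\cong\begin{cases}q^{\operatorname{ht}(\pi)/2}Z_\pi/J_\pi&\text{if }\pi\text{ is symmetric,}\\0&\text{otherwise.}\end{cases}$$

*Proof.* The empty partition is trivial. By (2), we may also assume that the weight of $\pi$ is balanced. Induct on the number of parts. Put $\beta=\beta_1$, $h=\operatorname{ht}\beta$, and
$$\widetilde K_\pi=(S_{\beta_1}\circ\cdots\circ S_{\beta_l})\otimes_RK.$$

If $\tau\beta$ is not among the remaining parts, then $\pi$ is not symmetric, and all Tor groups vanish by Lemma 5.2. Otherwise, delete the two parts $\beta,\tau\beta$ to obtain $\pi'$. It is symmetric exactly when $\pi$ is. Lemmas 5.2 and 5.3 and the induction hypothesis give the vanishing of higher Tor. They also give a filtration of $\widetilde K_\pi$ whose layers are shifts of $X_\beta\otimes\widetilde K_{\pi'}$. This settles the case where $\pi$ is not symmetric.

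Let $\pi$ be symmetric, and put $m=m_\beta$. The shifts are $1,q^{-2},q^{-4},\dots$. There are $m-1$ of them if $\tau\beta=\beta$, and $m$ of them otherwise. Dividing by the factorials in (R3), we find in both cases that
$$\dim_qK_\pi=\frac{q^h}{1-q^{2m}}\dim_qK_{\pi'}.$$
So $K_\pi$ has the claimed graded dimension.

Let $Z'\subset Z_\pi$ be the subalgebra generated by the following $p_k(\gamma)$, with $k\le m_\gamma$. For fixed roots $\gamma$ take the even $k$, and for one root in each two-element orbit take all $k$. Then $Z'\to Z_\pi/J_\pi$ is an isomorphism.

Iterating the filtration above, we obtain layers that are shifts of
$$\Bbbk[t_1,\dots,t_l]/(t_a+t_b:\{a,b\}\in\mu),$$
where $\mu$ is a perfect matching with $\beta_b=\tau\beta_a$ for each pair. Each layer is free over $Z'$ and killed by $J_\pi$. So the summand $K_\pi$ is free over $Z'$, and $J_\pi$ acts on it nilpotently. Its rank is one, by its graded dimension. Since $\operatorname{End}_{Z'}(K_\pi)=Z'$ is a domain, $J_\pi$ acts by zero. ∎

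*Proof of Theorem B.* Tensor the filtration of $R_\alpha$ in (R3) with $K$. By Theorem 5.4, the result is a filtration of $K$ with the stated layers. The character formula then follows from Theorem A. ∎

## 6. Self-Ext Groups: the Cohomology Ring (Main Result)

### 6.1. A multiplicative spectral sequence

There are no morphisms between balanced and unbalanced words, so we discard the unbalanced ones. The remaining words are endomorphisms of the weight $0$ and can be juxtaposed. Call a module or complex $M$ *multiplicative* if it has associative and unital maps $1_uM\otimes1_vM\to1_{uv}M$, natural in $u$ and $v$.

The module $L_0$ is multiplicative. Hence so are its left and right bar resolutions $P$ and $P'$, under the shuffle product. Thus $\mathcal B=P'\otimes_AP$ is a dg algebra with homology $\operatorname{Tor}^A(L_0,L_0)$. The subcomplexes
$$\mathcal B_{\le n}=P'\otimes_AA_{\le2n}\otimes_AP$$
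form a multiplicative filtration that is exhaustive and bounded below. This gives a spectral sequence of algebras $E^r\Rightarrow\operatorname{Tor}^A(L_0,L_0)$.

Let $K'$ be the right module analogue of $K$.

**Lemma 6.1.** *The modules $K$ and $K'$ are multiplicative, and $E^1\cong\operatorname{Tor}^{\bar A}(K',K)$ with the shuffle product. The algebra $T=\operatorname{Tor}^R(K',K)$ is a subalgebra of $E^1$, and multiplication gives a linear isomorphism $T\otimes\bigwedge V\cong E^1$.*

*Proof.* Put $\mathcal K=\bigoplus_nD_{2n}\otimes_AP$ and $\mathcal K'=\bigoplus_nP'\otimes_A\Delta_{2n}$. These are multiplicative complexes of projective $\bar A$-modules. By (1), $\operatorname{gr}\mathcal B=\mathcal K'\otimes_{\bar A}\mathcal K$ as dg algebras.

The homology of $1_u\mathcal K$ lies in degree $|u|/2$. Take the cycles of this degree together with all chains of higher degree. They form a multiplicative subcomplex that maps quasi-isomorphically to both $\mathcal K$ and $K$. The same holds for $\mathcal K'$. Applying the two-sided bar construction to these maps proves the first assertion.

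The second assertion is the Künneth theorem. Indeed, $\bar A=R\otimes\Gamma$, the ideal $\Gamma_+$ kills $K$ and $K'$, and $\operatorname{Tor}^\Gamma(\Bbbk,\Bbbk)=\bigwedge V$. ∎

A bar chain $m'[g_1|\cdots|g_p]m$ on words of length $2n$ has filtration degree $n$ and homological degree $2n+p$. For signs, we treat $m'\otimes m$ as one factor of even degree. Let $T_n$ be the part of $T$ in filtration degree $n$. The algebra $T$ is also graded by the weights of words.

### 6.2. The current superalgebra

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ have Chevalley generators $f_i,h_i,e_i$ permuted by $\tau$, and put $\mathfrak b=\mathfrak h\oplus\mathfrak n$. Let $t$ be an even variable and $\epsilon$ an odd one. Let $\sigma$ act by $\tau$ on $\mathfrak g$, with $\sigma(t)=-t$ and $\sigma(\epsilon)=\epsilon$. Define
$$\mathfrak G=\mathfrak g[t,\epsilon]^\sigma=\bigoplus_m\mathfrak G_m,\qquad\mathfrak G_+=\bigoplus_{m>0}\mathfrak G_m,$$
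where $m$ is the height. For $x$ of height $m$, give $xt^a\epsilon^b$ homological degree $2m+b$ and internal degree $2(m+a+b)$. Give $\mathfrak g_\beta[t,\epsilon]$ the weight $\beta+\tau\beta$. Put
$$e_{i,a}=e_it^a+e_{\tau i}(-t)^a,\qquad h_{i,a}=h_it^a+h_{\tau i}(-t)^a.$$

We use the following standard facts about folding, valid under $(*)$ [Kac, §8.3].

- The involution $\tau$ acts trivially on $\mathfrak g_\beta$ when $\tau\beta=\beta$.
- The weight $\beta+\tau\beta$ determines the orbit of $\beta$.
- The elements $e_i+e_{\tau i}$ generate $\mathfrak n^\tau$, and the $f_i+f_{\tau i}$ generate $\mathfrak n_-^\tau$.
- The $(-1)$-eigenspace of $\tau$ on $\mathfrak n$ is generated over $\mathfrak n^\tau$ by its part of height one.

The last two imply that $\mathfrak G_1$ generates $\mathfrak G_+$.

**Lemma 6.2.** *In every bidegree, $\dim T\le\dim U(\mathfrak G_+)$.*

*Proof.* Apply $K'\otimes_R^L-\otimes_R^LK$ to the filtration in (R3). By Theorem 5.4, $T$ is bounded by the sum over symmetric $\pi$ of
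$$q^{\operatorname{ht}\pi}\operatorname{Tor}^{Z_\pi}(Z_\pi/J_\pi,Z_\pi/J_\pi),$$
with homological degrees raised by $\operatorname{ht}\pi$. The ideal $J_\pi$ is generated by part of a set of polynomial generators of $Z_\pi$. So this Tor group is $Z_\pi/J_\pi$ tensored with an exterior algebra on the generators of $J_\pi$.

Let $y$ record homological degree. The generating function of our bound is a product over the orbits of positive roots. For the orbit of $\beta$, put $z=(qy)^{2\operatorname{ht}\beta}$. Put $s=q^4$ if $\beta$ is fixed, and $s=q^2$ otherwise. By the $q$-binomial theorem, the factor for this orbit is
$$\sum_{r\ge0}z^r\frac{(-yq^2;s)_r}{(s;s)_r}=\prod_{a\ge0}\frac{1+zyq^2s^a}{1-zs^a}.$$
By the PBW theorem, the product of these factors is the Poincaré series of $U(\mathfrak G_+)$. ∎

**Lemma 6.3.** *There are isomorphisms $\mathfrak G_1\cong T_1$ and $\epsilon\mathfrak G_0\cong V$, preserving all gradings, with the following properties.*

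1. *The commutator of $V$ with $T_1$ in $E^1$ is the bracket of $\mathfrak G$.*
2. *On $T_1$, we have $d^1=\operatorname{ad}(\epsilon f)$. Here $f=\sum_jc_j(f_j+f_{\tau j})$, summed over orbit representatives, with all $c_j\ne0$.*
3. *The algebra $T$ has an odd derivation that restricts to $\partial/\partial\epsilon$ on $T_1$.*

*Proof.* Fix an orbit representative $j$. Let $x',x$ be the left and right dots on the word $(\tau j)j$. The algebra $R_{\alpha_j+\alpha_{\tau j}}$ is a matrix algebra over its center $Z$. This center is $\Bbbk[x,x']$ if $j\ne\tau j$, and the symmetric polynomials otherwise.

By Theorem 5.4, the corresponding part of $T_1$ is free of rank one over $Z/(x+x')\otimes\bigwedge(\epsilon)$. Its generator has internal degree $2$, and
$$\epsilon\cdot(m'\otimes m)=m'[x+x']m.$$
On a word $u$ of length two, $1_uK$ is spanned by the classes of the bar chains $1_u[c]$, with $c$ a dotted cup. Likewise $K'1_u$ is spanned by dotted caps. So we may send $e_{j,a}$ to the element $\mathrm{cap}\otimes x^k\mathrm{cup}$ of internal degree $2a+2$, with $a$ even when $j=\tau j$. We send $\epsilon e_{j,a}$ to $\epsilon$ times this element, and $\epsilon h_{i,a}$ to $b_{i,a+1}$.

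(1) By the shuffle formula, the commutator with $b_{i,k}$ inserts the central element $b_{i,k}\otimes1-1\otimes b_{i,k}$ into a bar chain. By (U4), this element is
$$\big(a_{ij}+(-1)^{k-1}a_{\tau i,j}\big)\frac{x^k-(-x')^k}{k}\in Z.$$
It lies in $R$, so the commutator preserves $T_1$. Write it as $z(x+x')$. Modulo $x+x'$, we have
$$z\equiv\big(a_{ij}+(-1)^{k-1}a_{\tau i,j}\big)x^{k-1}.$$
The chain $m'[z(x+x')]m$ is homologous to $m'z[x+x']m$. This gives the bracket $[\epsilon h_{i,k-1},e_{j,a}]$. The commutator with $\epsilon e_{j,a}$ vanishes, because $T_1$ has no $\operatorname{Tor}_2$.

(2) For a cap $c'$ and a dotted cup $c$, the class $c'\otimes c$ lifts to $[c']1_u\otimes1_u[c]\in\mathcal B$. Its boundary is
$$\pm1_\varnothing\otimes c'[c]\ \pm\ [c']c\otimes1_\varnothing\ \in\ \mathcal B_{\le0}=P'1_\varnothing\otimes_\Gamma1_\varnothing P.$$
Apply the augmentation to the first factor. This identifies the boundary, up to a fixed sign, with the circle $c'c$ in $\operatorname{Tor}_1^\Gamma(\Bbbk,\Bbbk)=\Gamma_+/\Gamma_+^2$.

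By (U4), $d^1e_{j,a}$ is therefore a nonzero multiple of $\epsilon h_{j,a}$, and the multiple is independent of $a$. This determines $c_j$. Finally, $\epsilon e_{j,a}$ is a multiple of $[\epsilon h_{j,0},e_{j,a}]$. It is killed by $d^1$, because $d^1V=0$ and $\bigwedge V$ is supercommutative.

(3) Using the derivation $\partial$ of $R$ from Section 5.1, put
$$\iota\big(m'[g_1|\cdots|g_p]m\big)=\tfrac12\,m'\partial(g_1)[g_2|\cdots|g_p]m,$$
and let $\iota=0$ when $p=0$. The Leibniz rule shows that $\iota$ anticommutes with the bar differential. The first entry of a shuffle is the first entry of one of its two factors. Also $\partial$ commutes with juxtaposition by identity morphisms. Hence $\iota$ is an odd derivation. It sends $\epsilon e_{j,a}$ to $e_{j,a}$, since $\partial(x+x')=2$. ∎

### 6.3. The first page

**Theorem 6.4.** *There is an isomorphism of dg algebras*
$$(E^1,d^1)\cong\big(U(\mathfrak G_+\oplus\epsilon\mathfrak G_0),\ \operatorname{ad}(\epsilon f)\big),$$
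*which restricts to $T\cong U(\mathfrak G_+)$.*

*Proof.* Let $\mathbb F$ be the tensor algebra on $\mathfrak G_1$. Let $\mathcal I$ be the kernel of $\mathbb F\to T$, and let $\overline{\mathcal I}$ be its image in $U(\mathfrak G_+)$. We will show that $\overline{\mathcal I}=0$.

Form the smash product $\widehat{\mathbb F}=\mathbb F\rtimes U(\mathfrak G_0)$, on which $\partial_\epsilon=\partial/\partial\epsilon$ acts as a derivation. For $g\in\{f,\epsilon f\}$, let $\delta_g:\mathbb F\to\widehat{\mathbb F}$ be the derivation extending $\operatorname{ad}g:\mathfrak G_1\to\mathfrak G_0$. Checking on generators gives
$$\delta_f=\partial_\epsilon\delta_{\epsilon f}+\delta_{\epsilon f}\partial_\epsilon.$$

By Lemmas 6.1 and 6.3(1), the subalgebra $\mathbb F\rtimes\bigwedge(\epsilon\mathfrak G_0)$ maps to $E^1$ with kernel $\mathcal I\otimes\bigwedge(\epsilon\mathfrak G_0)$. By Lemma 6.3(2), this map takes $\delta_{\epsilon f}$ to $d^1$. Thus $\delta_{\epsilon f}\mathcal I\subset\mathcal I\,U(\mathfrak G_0)$. Lemma 6.3(3) gives $\partial_\epsilon\mathcal I\subset\mathcal I$. It follows that $\delta_f\mathcal I\subset\mathcal I\,U(\mathfrak G_0)$. Inside $U(\mathfrak G)$, this says
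$$[f,\overline{\mathcal I}]\subset\overline{\mathcal I}\,U(\mathfrak G_0).$$

Suppose that $\overline{\mathcal I}\ne0$. Choose a nonzero weight vector $y\in\overline{\mathcal I}$ of least height; this height is positive. Then $[f,y]=0$. Separating weights, we see that $y$ commutes with each $f_j+f_{\tau j}$, and hence with $\mathfrak n_-^\tau$. So its PBW symbol $\bar y\in S(\mathfrak G_+)$ is killed by $\mathfrak n_-^\tau$ in $S(\mathfrak G)$.

Fix a positive root $\beta$, and take a nonzero $g\in\mathfrak n_-^\tau$ of weight $-\beta-\tau\beta$. Let $z_1,z_2,\dots$ be a homogeneous basis of the $(\beta+\tau\beta)$-weight space of $\mathfrak G_+$. The roots $\beta$ and $\tau\beta$ are equal or orthogonal, so the elements $[g,z_k]\in\mathfrak G_0$ are linearly independent. The component of $[g,\bar y]$ in $S(\mathfrak G_+)\otimes\mathfrak G_0$ is
$$\sum_k\pm\frac{\partial\bar y}{\partial z_k}\otimes[g,z_k].$$
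Hence every $\partial\bar y/\partial z_k$ vanishes. This holds for all $\beta$, so $\bar y$ is constant. That contradicts its positive height.

Thus $\overline{\mathcal I}=0$, and the subalgebra $\mathbb F/\mathcal I$ of $T$ surjects onto $U(\mathfrak G_+)$. Lemma 6.2 forces $T=\mathbb F/\mathcal I\cong U(\mathfrak G_+)$. The statements about $E^1$ and $d^1$ now follow from Lemmas 6.1 and 6.3. ∎

### 6.4. Proof of Theorem C

*The second page.* The element $f$ is a principal nilpotent fixed by $\tau$. Complete it to a triple $(e,h,f)$ with $h\in\mathfrak h$; this triple is also fixed by $\tau$. The map $\operatorname{ad}f:\mathfrak n\to\mathfrak b$ is injective, and $\mathfrak b=[f,\mathfrak n]\oplus\mathfrak g^e$ [Kos]. So the complex
$$\mathfrak G_+\oplus\epsilon\mathfrak G_0=\mathfrak n[t]^\sigma\oplus\epsilon\,\mathfrak b[t]^\sigma$$
has homology
$$W=\epsilon\,(\mathfrak g^e[t])^\sigma.$$
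This space has one basis vector of bidegree $(2m_s+1,\ 2(m_s+a+1))$ for each pair $(s,a)$ with $(-1)^a=\eta_s$. In particular it is purely odd.

Symmetrization identifies the enveloping algebra in Theorem 6.4 with the symmetric algebra, as complexes. Hence $E^2\cong\bigwedge W$ as bigraded spaces.

*Degeneration.* Put $\mathcal H=\operatorname{Tor}^A(L_0,L_0)$. By the above, it is connected and finite-dimensional in each internal degree. Its graded dual is $\operatorname{Ext}^\bullet_A(L_0,L_0)$. Restriction along juxtaposition sends $L_0$ to $L_0\boxtimes L_0$, so it defines a coproduct on the Yoneda algebra. Thus $\mathcal H$ and $\operatorname{Ext}^\bullet_A(L_0,L_0)$ are dual connected Hopf algebras.

Let $\mathfrak m$ be the augmentation ideal of $\mathcal H$. The Hopf algebra $\operatorname{gr}_{\mathfrak m}\mathcal H$ is generated by the primitive subspace $\mathfrak m/\mathfrak m^2$. By [MM], it is $U(\mathfrak l)$ for a Lie superalgebra $\mathfrak l$ generated by $\mathfrak m/\mathfrak m^2$.

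We show by induction on the internal degree $d$ that $\mathfrak l$ and $W$ have the same bigraded dimensions. If this holds below $d$, the PBW theorem gives
$$\dim\mathfrak l_{p,d}-\dim W_{p,d}=\dim\mathcal H_{p,d}-\dim E^2_{p,d}\le0,$$
where $p$ is the total homological degree. For even $p$ we have $W_{p,d}=0$, so equality holds. The Euler characteristics of $\mathcal H$ and $E^2$ agree in degree $d$, so equality also holds for odd $p$. This completes the induction, and it shows that the spectral sequence degenerates at $E^2$.

*The product.* Since $\mathfrak l$ is purely odd, it is abelian, and so $\mathfrak l=\mathfrak m/\mathfrak m^2$. Dually, the primitive elements of $\operatorname{Ext}^\bullet_A(L_0,L_0)$ form a space isomorphic to $W^*$. It is a purely odd Lie superalgebra, so its elements anticommute. We obtain a map of Hopf algebras
$$\bigwedge W^*\to\operatorname{Ext}^\bullet_A(L_0,L_0).$$
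It is injective because it is injective on primitive elements [MM]. It is surjective because the two sides have the same bigraded dimensions. This proves Theorem C. ∎
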